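\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{D_{K,\ell}}
\newcommand{\Ktors}{K^\times_{\mathrm{tors}}}

\begin{document}

\title[Reductions of multiplicative groups]{Reductions of multiplicative groups: a short proof of the density formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated multiplicative group in a number field, and let $\ell$ be a prime number. Debry and Perucca found a closed formula for the density of the primes modulo which $G$ has order prime to $\ell$. We give a short proof of their formula, based on the divisibility of a single root of unity modulo $G$.
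\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and aim}
Take $K=\Q(\zeta_3)$ and the three groups
$$\langle 2\rangle\qquad \langle 8\rangle\qquad \langle 8\zeta_3\rangle\,.$$
How often do their reductions have order prime to $3$? The densities are $\frac14$, $\frac34$ and $\frac1{12}$. The last two groups agree up to roots of unity. What separates them is that $\zeta_3$ is a cube in $K^\times/\langle 8\zeta_3\rangle$ but not in $K^\times/\langle 8\rangle$. Our aim is to turn this observation into a short proof of the general density formula.

Such densities were first computed by Hasse \cite{Hasse1,Hasse2}, over $\Q$. Perucca \cite{Perucca} treated groups of rank one in any number field, and Debry and Perucca \cite{DP} treated arbitrary rank. The proof in \cite{DP} develops a theory of strongly $\ell$--independent elements. It constructs a basis by an extremal argument, carries it up the cyclotomic tower with a case of Schinzel's theorem on abelian radical extensions, and expresses the degrees of all fields $K(\zeta_{\ell^m},\sqrt[\ell^n]{G})$ through $2r$ parameters, where $r$ is the rank. Degrees of radical extensions have since been studied with entanglement groups \cite{PST} and with the theorems of Kneser and Schinzel \cite{CPPP}. We need none of these tools.

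\subsection{Statement of the results}
Throughout, $K$ is a number field, $\ell$ is a prime number, and $G\subset K^\times$ is a torsion--free group of finite rank $r>0$. We write $\D(G)$ for the natural density of the primes $\p$ of $K$ for which $(G\bmod\p)$ has order prime to $\ell$. Set
$$K_{\ell^n}=K(\zeta_{\ell^n})\qquad\text{and}\qquad F_n=K_{\ell^n}\big(\sqrt[\ell^n]{G}\big)\,,$$
and let $t\geqslant1$ be maximal with $\zeta_{\ell^t}\in K_\ell$. The following three results are due to Debry and Perucca. The first describes the generic case:

\begin{thm}\label{generic}
If $\ell$ is odd or $\zeta_4\in K$, and if $G\cap\Ktors(K^\times)^\ell=G^\ell$, then
$$\D(G)=1-\frac1{[K_\ell:K]}+\frac{\ell-1}{[K_\ell:K]\,(\ell^{r+1}-1)\,\ell^{r(t-1)}}\,.$$
\end{thm}

The factor $\Ktors$ is absent from the hypothesis in the 2013 version of \cite{DP}. It makes no difference if $\zeta_\ell\notin K$, but in general it is needed, see Example~\ref{first}. The main theorem imposes no condition on $G$:

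\begin{thm}\label{main}
If $\ell$ is odd or $\zeta_4\in K$, the following hold.
\begin{itemize}
\item[(a)] The set of integers $n\geqslant1$ with $\zeta_{\ell^{n+1}}\notin F_n$ is nonempty. Call its minimum $\tau$.
\item[(b)] Exactly one sequence of integers $d_1\leqslant\cdots\leqslant d_r$ satisfies, for all large $n$,
$$\frac{G}{G\cap(K^\times)^{\ell^n}}\cong\bigoplus_{i=1}^r\Z/\ell^{n-d_i}\Z\,.$$
\item[(c)] With $\tau_i=\max(\tau,d_i)$, the density $\D(G)$ exists and is equal to
$$1-\frac1{[K_\ell:K]}+\frac{\ell^{t-1}(\ell-1)}{[K_\ell:K]}\left(\frac{\ell^{-\tau}}{1-\ell^{-1}}-\sum_{i=1}^r\ell^{d_1+\cdots+d_i-i\tau_i}\Big(\frac{\ell^{-d_i}}{1-\ell^{-i}}-\frac{\ell^{-\tau_i}}{1-\ell^{-i-1}}\Big)\right).$$
\end{itemize}
\end{thm}

The excluded case reduces to this one:

\begin{thm}\label{two}
Suppose that $\zeta_4\notin K$. Put $c=0$ if $-1\in G\cdot(K^\times)^2$, and $c=1$ if not. Then
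$$D_{K,2}(G)=\frac12D_{K_4,2}(G)+\frac c2\,[K_4(\sqrt G):K_4]^{-1}\,.$$
\end{thm}

\subsection{Overview of the paper}
The proof of Theorem~\ref{main} occupies Sections~\ref{sec-prelim}--\ref{sec-closed}. It rests on using the condition
\begin{equation}\label{star}
\zeta_\ell\notin G\cdot(K_\ell^\times)^{\ell^n}\tag{$*_n$}
\end{equation}
in two ways. Let $n\geqslant1$. If \eqref{star} fails, the primes with $v_\ell(\sharp k_\p^\times)=n$ contribute nothing, and there is no degree to compute. If \eqref{star} holds, the group $G\cdot(K_\ell^\times)^{\ell^n}$ has no $\ell$--torsion. Roots of unity can then be ignored, and the degree of $F_n$ is read off from the elementary divisors of a lattice. We thus bypass the general degree formula of \cite{DP}, which we do not reprove. Section~\ref{sec-special} contains the proofs of Theorems~\ref{generic} and~\ref{two}, and two examples.

The simplification lies in this use of \eqref{star} and in a summation without case distinctions. The other ingredients are known. Lemma~\ref{chevalley} is due to Chevalley \cite{Chevalley} (see also \cite{Bilu}), and we prove it by the standard argument for the vanishing of $H^1(\Gal(K_{\ell^\infty}/K),\mu_{\ell^\infty})$. The finite generation of a group of roots of elements of $G$ is also used in \cite[Section~3]{DP}, and lattice invariants were used for Kummer degrees over $\Q$ in \cite{CP}. Section~\ref{sec-existence} is Hasse's argument, as presented in \cite{Perucca,DP}; compare \cite{JR}.

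\subsection{Notation}
We denote by $\zeta_m$ a root of unity of order $m$, by $\mu_m$ the group it generates, and by $\Ktors$ the group of roots of unity in $K$. The unions of the $\mu_{\ell^n}$ and of the $K_{\ell^n}$ are $\mu_{\ell^\infty}$ and $K_{\ell^\infty}$. The residue field at $\p$ is $k_\p$, the $\ell$--adic valuation is $v_\ell$, and $\sharp$ stands for cardinality.

\section{Divisibility in cyclotomic extensions}\label{sec-prelim}

\subsection{Classical facts}
Besides the Chebotarev Density Theorem and the structure theory of finitely generated abelian groups, we use three facts.

\emph{Units.} In a number field, a multiplicative group of finite rank is finitely generated. Indeed, it consists of $S$--units, where $S$ is the set of primes occurring in a maximal independent subset, and Dirichlet's $S$--unit theorem applies.

\emph{Kummer theory} \cite[VI, \S8]{Lang}. If a field $L\supseteq K$ contains $\mu_q$, then $[L(\sqrt[q]{G}):L]$ is the index of $G\cap(L^\times)^q$ in $G$. An element of $L^\times$ is a $q$--th power in $L(\sqrt[q]G)$ if and only if it lies in $G\cdot(L^\times)^q$.

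\emph{Cyclotomic theory.} Let $\ell$ be odd or $\zeta_4\in K$. Then $\Gal(K_{\ell^\infty}/K)$ is procyclic, being an open subgroup of $\Z_\ell^\times$ for odd $\ell$ and of $1+4\Z_2$ for $\ell=2$. The subgroup fixing $K_\ell$ is $1+\ell^t\Z_\ell$. So for $n\geqslant t$ we have $[K_{\ell^n}:K_\ell]=\ell^{n-t}$ and $K_{\ell^n}\cap\mu_{\ell^\infty}=\mu_{\ell^n}$.

\subsection{Descent of powers}

\begin{lem}[Chevalley]\label{chevalley}
Let $\ell$ be odd or $\zeta_4\in K$, and let $n\geqslant t$. An element of $K^\times$ that is an $\ell^n$--th power in $K_{\ell^n}$ is an $\ell^n$--th power in $K$.
\end{lem}

\begin{proof}
A topological generator $\sigma$ of $\Gal(K_{\ell^\infty}/K)$ acts on $\mu_{\ell^\infty}$ by an exponent $u\neq1$ in $\Z_\ell^\times$. Hence the map $\zeta\mapsto\sigma(\zeta)/\zeta=\zeta^{u-1}$ is surjective on $\mu_{\ell^\infty}$. Let $x\in K_{\ell^n}^\times$ satisfy $x^{\ell^n}\in K$. Then $\sigma(x)/x$ lies in $\mu_{\ell^n}$, so it equals $\sigma(\zeta)/\zeta$ for some $\zeta\in\mu_{\ell^\infty}$. The element $y=x/\zeta$ is fixed by $\sigma$, so $y\in K$. Finally $\zeta=x/y\in K_{\ell^n}\cap\mu_{\ell^\infty}=\mu_{\ell^n}$, which gives $x^{\ell^n}=y^{\ell^n}$.
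\end{proof}

The lemma also applies to the field $K_\ell$, which has the same $t$ and the same extension $K_{\ell^n}$.

\section{The parameters of $G$}\label{sec-parameters}

We now construct integers $d_i$ and $\tau$, which will turn out to be those of Theorem~\ref{main}. The group
$$U=\{x\in K_\ell^\times: x^m\in G\text{ for some }m\geqslant1\}$$
has rank $r$, so it is finitely generated. Its torsion subgroup $W$ consists of all roots of unity in $K_\ell$, so $v_\ell(\sharp W)=t$. Being torsion--free, $G$ embeds in $U/W$. By the elementary divisor theorem we may identify $U/W$ with $\Z^r$ so that the image of $G$ is
$$e_1\Z\oplus\cdots\oplus e_r\Z$$
for some positive integers $e_1\mid\cdots\mid e_r$. Put $d_i=v_\ell(e_i)$.

\begin{lem}\label{parameters}
There is an integer $\tau$, with $t\leqslant\tau\leqslant t+d_r$, such that \eqref{star} holds exactly for $n\geqslant\tau$. For these $n$ we have
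\begin{equation}\label{structure}
\frac{G}{G\cap(K_\ell^\times)^{\ell^n}}\cong\bigoplus_{i=1}^r\Z/\ell^{\max(n-d_i,0)}\Z\,.
\end{equation}
\end{lem}

\begin{proof}
The groups $G\cdot(K_\ell^\times)^{\ell^n}$ decrease with $n$, and they contain $\zeta_\ell$ for $n<t$. If $\zeta_\ell=gx^{\ell^n}$ with $g\in G$ and $x\in K_\ell^\times$, then $x\in U$, and $x$ has order $\ell^{n+1}$ in $U/G$ because $\zeta_\ell\notin G$. Since $e_r\cdot\sharp W$ annihilates $U/G$, this forces $n<t+d_r$. The first assertion follows.

The right side of \eqref{structure} is isomorphic to the image of $G$ in $U/WU^{\ell^n}=(\Z/\ell^n\Z)^r$. So we must show that
$$G\cap WU^{\ell^n}=G\cap(K_\ell^\times)^{\ell^n}\,.$$
The inclusion $\supseteq$ holds by the definition of $U$. Conversely, let $g=wx^{\ell^n}\in G$ with $w\in W$ and $x\in U$. Then $w\in G\cdot(K_\ell^\times)^{\ell^n}$, so by \eqref{star} the order of $w$ is prime to $\ell$. Thus $w$, and with it $g$, is an $\ell^n$--th power in $K_\ell$.
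\end{proof}

\section{The relevant Kummer extensions}\label{sec-degree}

\begin{prop}\label{degree}
Let $\ell$ be odd or $\zeta_4\in K$, and let $n\geqslant1$. Then $\zeta_{\ell^{n+1}}\notin F_n$ if and only if $n\geqslant\tau$, and in this case
$$[F_n:K]=[K_\ell:K]\cdot\ell^{\,n-t+\sum_i\max(n-d_i,0)}\,.$$
\end{prop}

\begin{proof}
If $n<t$ then $n<\tau$ and $\zeta_{\ell^{n+1}}\in K_\ell\subseteq F_n$, so suppose that $n\geqslant t$. We have $\zeta_{\ell^{n+1}}\in F_n$ if and only if $\zeta_\ell$ is an $\ell^n$--th power in $F_n$. By Kummer theory, this means that some element of $\zeta_\ell G$ is an $\ell^n$--th power in $K_{\ell^n}$. By Lemma~\ref{chevalley} for $K_\ell$, this happens exactly when \eqref{star} fails, that is, when $n<\tau$.

Lemma~\ref{chevalley} for $K$ gives
\begin{equation}\label{same}
G\cap(K^\times)^{\ell^n}=G\cap(K_\ell^\times)^{\ell^n}=G\cap(K_{\ell^n}^\times)^{\ell^n}\,.
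\end{equation}
So for $n\geqslant\tau$ the Kummer degree $[F_n:K_{\ell^n}]$ is the order of the group \eqref{structure}. Multiply it by $[K_{\ell^n}:K]=[K_\ell:K]\,\ell^{n-t}$.
\end{proof}

\section{The density as a series}\label{sec-existence}

\begin{prop}\label{series}
For all $K$ and $\ell$, the density $\D(G)$ exists and
$$\D(G)=1-\frac1{[K_\ell:K]}+\frac{\ell-1}{\ell}\sum_{\substack{n\geqslant1\\ \zeta_{\ell^{n+1}}\notin F_n}}\frac1{[F_n:K]}\,.$$
\end{prop}

\begin{proof}
Discard the finitely many primes that divide $\ell$ or at which some element of $G$ is not a unit. By Hensel's Lemma, $\p$ splits completely in $F_n$ if and only if $\ell^n\mid\sharp k_\p^\times$ and $(G\bmod\p)$ consists of $\ell^n$--th powers.

For $n\geqslant0$, let $S_n$ be the set of primes counted by $\D(G)$ that satisfy $v_\ell(\sharp k_\p^\times)=n$. Under this last condition, the $\ell^n$--th powers in $k_\p^\times$ are precisely the elements of order prime to $\ell$. So $\p\in S_n$ if and only if $\p$ splits completely in $F_n$ and not in $F_n(\zeta_{\ell^{n+1}})$. By the Chebotarev Density Theorem, $S_n$ has density
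$$\frac1{[F_n:K]}\Big(1-\frac1{[F_n(\zeta_{\ell^{n+1}}):F_n]}\Big)\,.$$
Here $F_0=K$, and for $n\geqslant1$ the degree in the bracket is $1$ or $\ell$. The sum of these densities is therefore the stated expression. It is the density of the disjoint union $\bigcup_nS_n$, because the primes in $\bigcup_{n\geqslant N}S_n$ split completely in $K_{\ell^N}$ and so have upper density at most $[K_{\ell^N}:K]^{-1}$, which tends to $0$.
\end{proof}

\section{The closed formula}\label{sec-closed}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is contained in Proposition~\ref{degree}. The isomorphism in (b) holds for $n\geqslant\max(\tau,d_r)$ by \eqref{structure} and \eqref{same}. The $d_i$ are unique because a finite abelian group determines its invariant factors.

Propositions~\ref{degree} and~\ref{series} give
\begin{equation}\label{sum}
\D(G)=1-\frac1{[K_\ell:K]}+\frac{\ell^{t-1}(\ell-1)}{[K_\ell:K]}\sum_{n\geqslant\tau}\ell^{-n-\sum_i\max(n-d_i,0)}\,.
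\end{equation}
For $0\leqslant i\leqslant r$ put $f_i(n)=\ell^{d_1+\cdots+d_i-(i+1)n}$. If exactly $j$ of the $d_i$ are at most $n$, the $n$--th term of the series is
$$f_j(n)=f_0(n)-\sum_{i\,:\,d_i\leqslant n}\big(f_{i-1}(n)-f_i(n)\big)\,.$$
As $n$ runs through the integers $n\geqslant\tau$, the $i$--th difference is present exactly for $n\geqslant\tau_i$. So the series equals
\begin{multline*}
\sum_{n\geqslant\tau}f_0(n)-\sum_{i=1}^r\sum_{n\geqslant\tau_i}\big(f_{i-1}(n)-f_i(n)\big)\\
=\frac{\ell^{-\tau}}{1-\ell^{-1}}-\sum_{i=1}^r\ell^{d_1+\cdots+d_i-i\tau_i}\Big(\frac{\ell^{-d_i}}{1-\ell^{-i}}-\frac{\ell^{-\tau_i}}{1-\ell^{-i-1}}\Big)\,,
\end{multline*}
each $f_i$ being a geometric sequence of ratio $\ell^{-i-1}$. This proves (c).
\end{proof}

\section{Special cases and examples}\label{sec-special}

\subsection{Special cases}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $g\in G$ have image $(0,\ldots,0,e_r)$ in $U/W$, so that $g\notin G^\ell$. If $d_r>0$ then $g\in WU^\ell$, and taking the norm from $K_\ell$ to $K$ gives
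$$g^{[K_\ell:K]}\in G\cap\Ktors(K^\times)^\ell=G^\ell\,.$$
This is impossible because $[K_\ell:K]$ is prime to $\ell$. So all $d_i$ vanish, and $\tau=t$ by Lemma~\ref{parameters}. The series in \eqref{sum} is then $\ell^{-(r+1)(t-1)}/(\ell^{r+1}-1)$, which yields the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Apply Proposition~\ref{series} with $\ell=2$ over $K$ and over $K_4$. In both formulas the first two terms cancel. For $n\geqslant2$ the field $F_n$ is the same in both, and $[F_n:K]=2[F_n:K_4]$. The index $n=1$ does not occur over $K_4$. It occurs over $K$ if and only if $\zeta_4\notin K(\sqrt G)$, which by Kummer theory means $c=1$. In that case it contributes $\frac12[K(\sqrt G):K]^{-1}=\frac12[K_4(\sqrt G):K_4]^{-1}$.
\end{proof}

\subsection{Examples}

\begin{exa}\label{first}
Let $K=\Q(\zeta_3)$ and $\ell=3$, so that $t=1$. Since $2$ is inert and all units are roots of unity, the three groups of the introduction have $U=W\times\langle2\rangle$. For $\langle2\rangle$, Theorem~\ref{generic} gives the density $\frac14$. The other two groups have $d_1=1$, so $\tau\in\{1,2\}$ and \eqref{sum} gives $3^{3-2\tau}/4$. For $\langle8\rangle$ the group $U/G$ has no element of order $9$, so $\tau=1$ and the density is $\frac34$. For $\langle8\zeta_3\rangle$ the identity $\zeta_3=8\zeta_3\cdot2^{-3}$ gives $\tau=2$, and the density is $\frac1{12}$. This last group satisfies $G\cap(K^\times)^3=G^3$, so the factor $\Ktors$ cannot be dropped from Theorem~\ref{generic}.
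\end{exa}

\begin{exa}
We recover the opening example of \cite{DP}. Here $K=\Q(\zeta_8)$, $\ell=2$, $t=3$, and $G$ is one of $\langle12,18\rangle$, $\langle12\zeta_8,18\rangle$, $\langle12,18\zeta_8\rangle$. The ramification indices of $3$ and $2$ are $1$ and $4$, and $\sqrt[4]2$ lies in no cyclotomic field. Hence $U=\langle\zeta_8,3,\sqrt2\rangle$. In the basis $3,\sqrt2$ of $U/W$, the image of $G$ is spanned by $(1,4)$ and $(2,2)$, so $(e_1,e_2)=(1,6)$. Thus $\tau\in\{3,4\}$, and \eqref{sum} gives $8^{2-\tau}/7$. For the first two groups, the $2$--part of $U/G$ is generated by $\zeta_8$ and $3\sqrt2$ and has exponent $8$. So $\tau=3$ and the density is $\frac1{56}$. For the third group, $(18\zeta_8)^4=-(3\sqrt2)^8$ gives $\tau=4$, and the density is $\frac1{448}$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Bilu} Yu.~Bilu, \emph{The Chevalley--Bass theorem}, arXiv:2305.05041.

\bibitem{CP} L.~Cangelmi and F.~Pappalardi, \emph{On the $r$-rank Artin conjecture, II}, J. Number Theory \textbf{75} (1999), 120--132.

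\bibitem{CPPP} C.~W.~Chan, A.~Pajaziti, F.~Perissinotto and A.~Perucca, \emph{The entanglement of radicals}, arXiv:2508.19211.

\bibitem{Chevalley} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem{DP} C.~Debry and A.~Perucca, \emph{Reductions of subgroups of the multiplicative group}, arXiv:1312.6620 (December 2013). Our references are to this version. See also \emph{Reductions of algebraic integers}, J. Number Theory \textbf{167} (2016), 259--283.

\bibitem{Hasse1} H.~Hasse, \emph{\"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a\neq0$ von durch eine vorgegebene Primzahl $l\neq2$ teilbarer bzw. unteilbarer Ordnung mod $p$ ist}, Math. Ann. \textbf{162} (1965/1966), 74--76.

\bibitem{Hasse2} H.~Hasse, \emph{\"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a\neq0$ von gerader bzw. ungerader Ordnung mod $p$ ist}, Math. Ann. \textbf{166} (1966), 19--23.

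\bibitem{JR} R.~Jones and J.~Rouse, \emph{Galois theory of iterated endomorphisms}, Proc. Lond. Math. Soc. \textbf{100} (2010), 763--794.

\bibitem{Lang} S.~Lang, \emph{Algebra}, Graduate Texts in Mathematics 211, Springer-Verlag, New York, 2002.

\bibitem{Perucca} A.~Perucca, \emph{The order of the reductions of an algebraic integer}, J. Number Theory \textbf{148} (2015), 121--136; arXiv:1107.4595.

\bibitem{PST} A.~Perucca, P.~Sgobba and S.~Tronto, \emph{Kummer theory for number fields via entanglement groups}, Manuscripta Math. \textbf{169} (2022), 251--270.

\end{thebibliography}
\end{document}
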